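# A short proof that the seed influences a preferential attachment tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubeck, Mossel and Rácz proved that preferential attachment trees grown from seeds with different degree profiles stay a positive distance apart in total variation. We prove this in about a page, starting from the definition of the model. The proof uses one martingale identity, the fact that a nonzero polynomial has finitely many roots, and the Minkowski and Cauchy–Schwarz inequalities. The same identity gives short proofs of two strengthenings: the limit law of the maximum degree already separates such seeds, and any two non-isomorphic seeds on at least three vertices are separated in total variation.

## 1. Introduction

Let $S$ be a finite tree with $|S|\ge 3$ vertices. The preferential attachment trees $(S_n)_{n\ge |S|}$ with seed $S$ start from $S_{|S|}=S$. To obtain $S_{n+1}$ from $S_n$, join a new vertex to an existing vertex $v$, chosen with probability $\deg_{S_n}(v)/(2n-2)$. Define $(T_n)$ in the same way from a second seed $T$, and put
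$$\delta(S,T)=\lim_{n\to\infty}\mathrm{TV}(S_n,T_n).$$
Here $\mathrm{TV}$ is the total variation distance between the laws of the isomorphism types. The limit exists because both processes follow the same Markov rule, so the distance is non-increasing.

The *degree profile* of a tree is the multiset of its degrees, and $\Delta$ denotes the maximum degree. The following is the main result of Bubeck, Mossel and Rácz [1]. Part (i) is their Theorem 2, and part (ii) is the stronger form stated immediately after it.

**Theorem A.** *Let $S$ and $T$ be trees on at least three vertices with different degree profiles. Then:*

*(i) $\delta(S,T)>0$;*

*(ii) $\Delta(S_n)/\sqrt n$ and $\Delta(T_n)/\sqrt n$ converge in distribution to different laws.*

They also conjectured the next statement, which was proved by Curien, Duquesne, Kortchemski and Manolescu [2].

**Theorem B.** *If $S$ and $T$ are non-isomorphic trees on at least three vertices, then $\delta(S,T)>0$.*

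### Previous proofs

We know of three proofs of Theorem A(i). Only the first also gives (ii).

- **Bubeck, Mossel and Rácz [1]** find the precise tail of the limiting maximum degree. They use Móri's convergence theorem [4], Janson's limit theorems for triangular urns [5], and the confluent hypergeometric densities of Peköz, Röllin and Ross [6]. They then need a long cancellation in the asymptotic series of the error function.
- **Curien, Duquesne, Kortchemski and Manolescu [2]** count embeddings of small trees, weighted by falling factorials of the degrees. These counts satisfy a triangular system of recurrences. After estimating first moments, second moments and squared increments, they combine the counts into martingales bounded in $L^2$.
- **Marchand and Manolescu [3]** extend Theorem B to affine attachment rules, which we do not treat. They simplify the strategy by using one well-chosen count in place of a martingale. Their proof still needs moment asymptotics obtained from a system of recurrences, and a coupling of the two processes through planted subtrees.

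### What is new

The theorems are known, and our contribution is their proofs. Theorem A(i) is proved in Section 2. Sections 3 and 4, which are independent of each other, prove Theorem A(ii) and Theorem B. No result about preferential attachment or urns is assumed. There are four simplifications.

1. We use sums of *rising* factorials of the degrees. The difference of their means under the two seeds has an exact one-term formula, so there is no system of recurrences.
2. Up to an explicit positive factor, this difference is a *polynomial in the exponent*. We can therefore take the exponent large, and the second moment bound becomes the triangle inequality. The argument of [2] lacks this freedom even for a one-vertex pattern, because it uses the smallest distinguishing exponent.
3. For the maximum degree, high moments detect the same polynomial up to an exponentially small error. No limiting density or tail estimate is needed.
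4. For Theorem B, we choose the smallest pattern that distinguishes the processes *at some time*. The terms created by new vertices then cancel exactly, without a coupling.

Several ingredients are borrowed, and we reprove them. The martingale (2), and the existence of the limit in Section 3, are due to Móri [4]. The observation about seeds of unequal size in Step 2 is from [1]. The second moment approach, weighted embedding counts and the choice of a minimal pattern appear in [2] and [3]. The idea of using a single count with sufficiently large exponents is from [3].

## 2. Proof of Theorem A(i)

Assume $|S|\le |T|=k$, and consider times $n\ge k$. In either process, number the vertices in order of arrival, seed vertices first. Let $d_n(v)$ be the degree of $v$ at time $n$, and let $\mathcal F_n$ be the history up to time $n$. Constants $C$ may depend on the seeds and on exponents, but not on $n$ or $v$.

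Write $x^{\overline r}=x(x+1)\cdots(x+r-1)$. For $x>0$,
$$(x+1)^{\overline r}=\Bigl(1+\frac rx\Bigr)x^{\overline r},\qquad x^{\overline r}\,x^{\overline{r'}}\le x^{\overline{r+r'}}. \tag{1}$$
For a tree $t$ and a positive integer $s$, our statistic is
$$X_s(t)=\sum_{v\in t}\deg_t(v)^{\overline{2s}}.$$

**Step 1: a martingale.** Take distinct vertices $v_1,\dots,v_q$ and positive integers $s_1,\dots,s_q$ with sum $s$. (This section only needs $q=1$.) From the time these vertices are all present, put $W_n=\prod_i d_n(v_i)^{\overline{2s_i}}$.

The next vertex attaches to $v_i$ with probability $d_n(v_i)/(2n-2)$. By (1), this multiplies $W_n$ by $1+2s_i/d_n(v_i)$. Hence
$$\mathbb E[W_{n+1}\mid\mathcal F_n]=\Bigl(1+\frac{s}{n-1}\Bigr)W_n,\qquad\text{so }\ \frac{W_n}{(n-1)^{\overline s}}\ \text{ is a martingale.} \tag{2}$$
A vertex $v>k$ has degree 1 at time $v$. So for either seed,
$$\mathbb E\,d_n(v)^{\overline{2s}}=(2s)!\,\frac{(n-1)^{\overline s}}{(v-1)^{\overline s}}\qquad(k<v\le n). \tag{3}$$
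Using (2) also for the finitely many vertices $v\le k$, we get
$$\mathbb E\,d_n(v)^{\overline{2s}}\le C\,(n/v)^s\qquad(1\le v\le n). \tag{4}$$

**Step 2: the means differ by order $n^s$.** Let $a_j$ be the expected number of vertices of degree $j$ in $S_k$, minus the number of such vertices in $T$.

Some $a_j$ is nonzero. If $|S|=k$, this is the hypothesis. If $|S|<k$, take $j=\Delta(S)+k-|S|$. Then $S_k$ has exactly one vertex of degree $j$ if all new vertices attach to the same maximum-degree vertex of $S$, and it has none otherwise. Both cases have positive probability, since $S$ has a leaf and $\Delta(S)\ge2$. So $a_j$ is not an integer.

By (3), the vertices $v>k$ contribute equally to $\mathbb EX_s(S_n)$ and $\mathbb EX_s(T_n)$. Apply (2) to the vertices $v\le k$, and use $j^{\overline{2s}}=(2s)!\binom{2s+j-1}{j-1}$. This gives
$$\mathbb EX_s(S_n)-\mathbb EX_s(T_n)=c_s\,Q(s)\,(n-1)^{\overline s}, \tag{5}$$
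where
$$c_s=\frac{(2s)!}{(k-1)^{\overline s}},\qquad Q(s)=\sum_{j=1}^{k-1}a_j\binom{2s+j-1}{j-1}.$$
The $j$th binomial coefficient is a polynomial in $s$ of degree exactly $j-1$. Thus $Q$ is a nonzero polynomial, and $Q(s)\ne0$ for some integer $s\ge2$.

**Step 3: the statistic has size $O(n^s)$.** For all integers $s\ge2$ and $p\ge1$, Minkowski's inequality, (1) and (4) give
$$\|X_s(S_n)\|_p\le\sum_{v\le n}\Bigl(\mathbb E\,d_n(v)^{\overline{2sp}}\Bigr)^{1/p}\le C\sum_{v\le n}(n/v)^s=O(n^s). \tag{6}$$
The same holds for $T_n$.

**Step 4: conclusion.** Let $\mu$ and $\nu$ be the laws of the isomorphism types of $S_n$ and $T_n$. For any real function $F$ of the isomorphism type, Cauchy–Schwarz gives
$$\begin{aligned}
\bigl(\mathbb EF(S_n)-\mathbb EF(T_n)\bigr)^2
&\le\Bigl(\sum_t|\mu(t)-\nu(t)|\Bigr)\Bigl(\sum_tF(t)^2\bigl(\mu(t)+\nu(t)\bigr)\Bigr)\\
&=2\,\mathrm{TV}(S_n,T_n)\,\bigl(\mathbb EF(S_n)^2+\mathbb EF(T_n)^2\bigr).
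\end{aligned} \tag{7}$$
Take $F=X_s$ with $s\ge2$ and $Q(s)\neq0$. By (5), the left side is at least a positive constant times $n^{2s}$. By (6), the last bracket is $O(n^{2s})$. Hence $\delta(S,T)>0$. ∎

## 3. Proof of Theorem A(ii)

We keep the notation of Section 2. Statements that do not name a seed apply to both.

**The limit exists.** The nonnegative martingale $d_n(v)^{\overline2}/(n-1)$ converges almost surely. Therefore $d_n(v)/\sqrt n$ converges almost surely to a finite limit $D_v$. By (4), this sequence is bounded in every $L^p$, so joint moments converge too.

Also by (4),
$$\mathbb E\sum_{K<v\le n}\bigl(d_n(v)/\sqrt n\bigr)^4\le C/K$$
uniformly in $n$ and $K$. Fatou's lemma gives the same bound for $\mathbb E\sum_{v>K}D_v^4$. It follows that $M=\max_vD_v$ exists almost surely. Splitting the vertices at $K$ and letting $K\to\infty$ shows that the maximum degree divided by $\sqrt n$ tends to $M$ in probability.

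We show that $M(S)$ and $M(T)$ have different moments.

**Power sums.** For $s\ge2$, put $m_s=\sum_v\mathbb ED_v^{2s}$. By (2) and (3),
$$m_s=\sum_{v\le k}\frac{\mathbb E\,d_k(v)^{\overline{2s}}}{(k-1)^{\overline s}}+c_s\sum_{v>k}\frac{(k-1)^{\overline s}}{(v-1)^{\overline s}}.$$
Each term of the first sum is at most $c_s(2s+1)^k$, because $\binom{2s+j-1}{j-1}\le(2s+1)^{j-1}$. The second sum does not depend on the seed, and is at most $\sum_{v>k}\frac{(k-1)k}{(v-1)v}=k-1$. Therefore
$$m_s(S)-m_s(T)=c_sQ(s),\qquad m_s\le 2k(2s+1)^k\,c_s. \tag{8}$$

**The maximum dominates the power sum.** Let $u<v$, and let $b$ be the first time both vertices are present. Thus $b$ is the larger of $v$ and the size of the seed, and $d_b(v)$ is deterministic. So (2), together with $(b-1)^{\overline{2s}}\ge\bigl((b-1)^{\overline s}\bigr)^2$, gives
$$\mathbb E\bigl[D_u^{2s}D_v^{2s}\bigr]=\frac{\mathbb E\bigl[d_b(u)^{\overline{2s}}\bigr]\;d_b(v)^{\overline{2s}}}{(b-1)^{\overline{2s}}}\le\mathbb ED_u^{2s}\;\mathbb ED_v^{2s}.$$
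If the maximum is attained at $w$, then
$$\sum_vD_v^{4s}-M^{4s}=\sum_{v\ne w}D_v^{4s}\le\sum_{v\ne w}D_v^{2s}D_w^{2s}\le\sum_{u<v}D_u^{2s}D_v^{2s}.$$
Taking expectations,
$$0\le m_{2s}-\mathbb EM^{4s}\le m_s^2. \tag{9}$$

**The error is negligible.** Since $\binom{4s}{2s}\ge\binom{2s}s^2$ and $\binom{2s}{s}\ge 2^s$,
$$\frac{c_s^2}{c_{2s}}=\binom{4s}{2s}^{-1}\prod_{i=1}^{s}\Bigl(1+\frac s{k-2+i}\Bigr)\le\binom{4s}{2s}^{-1}\binom{2s}s\le2^{-s}.$$
By (8), it follows that $m_s^2/c_{2s}\to0$ as $s\to\infty$. Combining (8) and (9),
$$\frac{\mathbb EM(S)^{4s}-\mathbb EM(T)^{4s}}{c_{2s}}=Q(2s)+o(1)\qquad(s\to\infty).$$
A nonzero polynomial does not tend to zero at infinity. So $M(S)$ and $M(T)$ have different laws. ∎

## 4. Proof of Theorem B

By Theorem A(i), we may assume $|S|=|T|=k$. We repeat the argument of Section 2 with a sum over subtrees in place of a sum over vertices.

An *embedding* $\varphi:\tau\to t$ of one tree in another is an injective map on vertices that sends edges to edges. A *$\tau$-statistic* is a function of the form
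$$t\longmapsto\sum_{\varphi:\tau\to t}f\bigl((\deg_t\varphi(u))_{u\in\tau}\bigr),$$
where $f$ is any real function of the degree vector. Say that $\tau$ *separates* if some $\tau$-statistic has different means on $S_n$ and $T_n$ for some $n\ge k$.

The tree $T$ separates, with $f=1$ and $n=k$, since it embeds in $T$ but not in $S$. Let $\tau$ be a separating tree with the fewest vertices, and let $N$ be a time at which it separates.

**Choice of exponents.** For integers $s_u\ge2$ $(u\in\tau)$ with sum $s$, put
$$F(t)=\sum_{\varphi:\tau\to t}\ \prod_{u\in\tau}\bigl(\deg_t\varphi(u)\bigr)^{\overline{2s_u}},\qquad g_n=\mathbb EF(S_n)-\mathbb EF(T_n).$$
Let $a_{\mathbf j}$ be the expected number of embeddings of $\tau$ in $S_N$ with degree vector $\mathbf j=(j_u)_{u\in\tau}$, minus the same quantity for $T_N$. Only finitely many $a_{\mathbf j}$ are nonzero. At least one is nonzero, since $\tau$ separates at time $N$. As in Step 2,
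$$\frac{g_N}{\prod_u(2s_u)!}=\sum_{\mathbf j}a_{\mathbf j}\prod_{u\in\tau}\binom{2s_u+j_u-1}{j_u-1}.$$
The products on the right are polynomials in $(s_u)$ with distinct leading monomials $\prod_us_u^{j_u-1}$. So the right side is a nonzero polynomial, and it cannot vanish on all of $\{2,3,\dots\}^{|\tau|}$. Fix exponents for which $g_N\ne0$.

**The means differ by order $n^s$.** We compute $\mathbb E[F(S_{n+1})\mid\mathcal F_n]$. The embeddings that avoid the new vertex are exactly the embeddings in $S_n$. By (2), they contribute $\bigl(1+\frac s{n-1}\bigr)F(S_n)$.

We claim that the remaining embeddings have the same expected contribution for both seeds. If $\tau$ is a single vertex, they contribute the constant $(2s)!$.

Otherwise, such an embedding sends exactly one leaf $\ell$ of $\tau$ to the new vertex, and restricts to an embedding $\psi:\tau-\ell\to S_n$. Let $w$ be the neighbour of $\ell$ in $\tau$. A given $\psi$ extends in this way exactly when the new vertex attaches to $\psi(w)$. So the leaf $\ell$ contributes
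$$\frac{(2s_\ell)!}{2n-2}\sum_{\psi:\tau-\ell\to S_n}d_n(\psi(w))\,\bigl(d_n(\psi(w))+1\bigr)^{\overline{2s_w}}\prod_{u\ne \ell,w}d_n(\psi(u))^{\overline{2s_u}}.$$
This is a $(\tau-\ell)$-statistic of $S_n$, and the same statistic arises for $T_n$. By minimality, $\tau-\ell$ does not separate, which proves the claim.

Taking expectations and subtracting gives $g_{n+1}=\bigl(1+\frac s{n-1}\bigr)g_n$. Hence
$$g_n=g_N\,\frac{(n-1)^{\overline s}}{(N-1)^{\overline s}}\qquad(n\ge N).$$

**The statistic has size $O(n^s)$.** Summing over all maps from the vertices of $\tau$ to those of $t$, rather than over embeddings only, shows that $0\le F\le\prod_uX_{s_u}$. By Hölder's inequality and (6),
$$\|F(S_n)\|_2\le\prod_{u\in\tau}\|X_{s_u}(S_n)\|_{2|\tau|}=O(n^s),$$
and likewise for $T_n$. Inequality (7) now gives $\delta(S,T)>0$. ∎
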